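\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Computing the Nucleolus of Weighted Voting Games\\ from One Excess per Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pashkovich's theorem that the nucleolus of a weighted voting game can be computed in pseudo-polynomial time. Coalitions are paths in the knapsack digraph. We show that the nucleolus does not change if the list of all excesses is replaced by one number per arc, the smallest excess of a path through that arc. The nucleolus can then be found by explicit linear programs, with no separation oracle and no linear independence constraints.
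\end{abstract}

\section{Introduction}

In a cooperative game every coalition of players has a value, and the value of the set of all players has to be divided among them. The \emph{nucleolus} of Schmeidler~\cite{Schmeidler} is the division that treats the worst-off coalition as well as possible, then the second worst-off, and so on. Its definition involves all coalitions, which makes it difficult to compute even when the game has a short description.

\emph{Weighted voting games} are a basic example. Each player has a weight, such as the number of seats of a party. A coalition has value $1$ if its total weight reaches a given threshold, and value $0$ otherwise. When the weights are written in binary, computing the nucleolus of such a game is $\mathcal{NP}$-hard~\cite{EGGW}.

\subsection{Our Result}

Pashkovich~\cite{Pashkovich} proved that the nucleolus of a weighted voting game can be computed in pseudo-polynomial time. We give a simpler proof of this theorem. It rests on a characterization of the nucleolus (Theorem~\ref{th:arcs}) that we have not seen stated before. The only algorithmic result we use is that an explicitly given linear program can be solved in polynomial time. We do not claim a better running time.

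\subsection{History of the Question}

Elkind, Goldberg, Goldberg and Wooldridge~\cite{EGGW} gave a pseudo-polynomial algorithm for the least core and asked for one for the nucleolus. Elkind and Pasechnik~\cite{EP} proposed an algorithm, but Solymosi found a gap in its analysis; see the account in~\cite{Pashkovich}.

The solution in~\cite{Pashkovich} follows a variant of the scheme of Maschler, Peleg and Shapley~\cite{MPS}. Each round solves a linear program of exponential size by the ellipsoid method. The separation oracle has to find a coalition of minimum excess outside the linear span of the coalitions fixed in earlier rounds, and does so by dynamic programming modulo many primes. K\"onemann and Toth~\cite{KT} extended this method to a general class of dynamic programs.

Ebert and Ellerbrock~\cite{EE} showed that avoiding a subspace reduces to constraints of the form $\sum_{i\in S}a_i\neq 0$. A knapsack dynamic program can handle such a constraint by storing, in each state, the two cheapest partial solutions with different $a$-sums. This combination removes the primes, and it is the simplest route to the theorem that we know from earlier work. It still needs the scheme and its correctness, the subspaces, optimization through an oracle, and a way to extract newly fixed coalitions. A detailed account of the reduction to subspace avoidance is given by Lu, Xiao and Fang~\cite[Section~2.2]{LXF}.

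\subsection{Our Approach}

We never determine which coalitions are fixed, so the subspace avoidance problem does not arise. The ordinary knapsack digraph has one path per coalition, and the length of the path is the excess of the coalition. For each arc we keep only the length of a shortest path through it. We prove that lexicographically maximizing the sorted list of these lengths already yields the nucleolus. Shortest path lengths are described by node potentials, so what remains is a lexicographic linear program over one explicit polyhedron.

Several ingredients are borrowed. Optimizing a short list of minimum excesses is the idea behind the lexicographic kernel~\cite{Yarom,FKK}, which has one entry per ordered pair of players and in general differs from the nucleolus. Lemma~\ref{lem:splice} is an analogue for paths of Horton's argument for shortest cycle bases~\cite{Horton}. Passing to a midpoint is the usual device for proving that the nucleolus is unique. Writing a dynamic program as a linear program is classical~\cite{MRC}. The linear description of the sum of the $k$ smallest entries of a vector is taken from~\cite{OT}; it was applied to lexicographic max-min problems in~\cite{OPT} and to the nucleolus of explicitly given games in~\cite{PP}.

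\section{Preliminaries}

A \emph{cooperative game} $(N,\nu)$ consists of players $N=\{1,\ldots,n\}$ and a function $\nu:2^N\to\R_+$. For $x\in\R^N$ and $S\subseteq N$ we write $x(S):=\sum_{i\in S}x_i$. The \emph{weighted voting game} with weights $w\in\Z_+^N$ and threshold $W\in\Z_+$ has $\nu(S)=1$ if $w(S)\geq W$, and $\nu(S)=0$ otherwise.

As in~\cite{Pashkovich}, an \emph{allocation} is a vector $x\in\R^N$ with $x\geq 0$ and $x(N)=\nu(N)$. The \emph{excess} of a coalition $S\subseteq N$ is the affine function
\[
\theta_S(x):=x(S)-\nu(S)\,.
\]
Let $\Theta(x)$ be the list of all $2^n$ excesses in non-decreasing order, and let $\succ$ denote the strict lexicographic order. The \emph{nucleolus} $\eta$ is the allocation that maximizes $\Theta$ in this order. It exists and is unique~\cite{Schmeidler}.

\begin{theorem}[Main Theorem]\label{th:main}
Given weights $w_1,\ldots,w_n\in\Z_+$ and a threshold $W\in\Z_+$, one can compute the nucleolus of the corresponding weighted voting game in time polynomial in $n$, $w_1,\ldots,w_n$ and $W$.
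\end{theorem}

Section~\ref{sec:general} characterizes the nucleolus of a game whose coalitions are the paths of a digraph. Section~\ref{sec:voting} describes this digraph for weighted voting games, and Section~\ref{sec:algorithm} gives the algorithm. We compare sorted lists by the following observation.

\begin{lemma}\label{lem:compare}
Let $p,q\in\R^I$ for a finite set $I$, and let $\tau\in\R$. Suppose that $p_i\leq q_i$ whenever $q_i\leq\tau$, and that $p_j\leq\tau<q_j$ for some $j\in I$. Then the non-decreasing rearrangements of $p$ and $q$ satisfy $q^\uparrow\succ p^\uparrow$.
\end{lemma}
\begin{proof}
Let exactly $k$ entries of $q$ be at most $\tau$. The first assumption gives $p^\uparrow_i\leq q^\uparrow_i$ for $i\leq k$. Counting $p_j$ as well, at least $k+1$ entries of $p$ are at most $\tau$. Hence $p^\uparrow_{k+1}\leq\tau<q^\uparrow_{k+1}$.
\end{proof}

\section{Arc Excesses for Cooperative Games}\label{sec:general}

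Let $D=(V,E)$ be an acyclic digraph, possibly with parallel arcs, in which every node and every arc lies on a path from a source $s$ to a sink $t$. Let each arc $e$ have a length $c_e(x)$ that is an affine function of $x\in\R^N$. We say that $D$ \emph{represents} the game $(N,\nu)$ if its $s$--$t$ paths are in bijection with the coalitions, and the path $P_S$ of each coalition $S$ has length $\theta_S(x)$ for all $x$.

For such a digraph, define the \emph{excess of an arc} $e$ by
\[
\varphi_e(x):=\min\{\theta_S(x)\,:\,e\in P_S\}\,,
\]
and let $\Phi(x)$ be the list of the $|E|$ arc excesses in non-decreasing order.

\begin{lemma}\label{lem:splice}
Let $z\in\R^N$ and $\tau\in\R$. If $\varphi_e(z)\leq\tau$ for every arc $e$ of $P_S$, then the function $\theta_S$ is a linear combination of functions $\theta_T$ with $\theta_T(z)\leq\tau$.
\end{lemma}
\begin{proof}
Let $P_S$ have nodes $s=v_0,\ldots,v_\ell=t$ and arcs $e_1,\ldots,e_\ell$. For the lengths $c_e(z)$, choose a shortest $s$--$v_i$ path $A_i$ and a shortest $v_i$--$t$ path $B_i$ for each $i$. Since $D$ is acyclic, $A_{i-1}e_iB_i$ and $A_iB_i$ are $s$--$t$ paths. Let $T_i$ and $R_i$ be their coalitions. The first path is a shortest one through $e_i$ and the second is no longer, so
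\[
\theta_{R_i}(z)\leq\theta_{T_i}(z)=\varphi_{e_i}(z)\leq\tau\,.
\]
Moreover, we have the identity of functions
\[
\theta_S=\sum_{i=1}^{\ell}\theta_{T_i}-\sum_{i=1}^{\ell-1}\theta_{R_i}\,.
\]
Indeed, on the right the lengths of $A_i$ and $B_i$ cancel for $0<i<\ell$, and $A_0$ and $B_\ell$ have no arcs. What remains is $c_{e_1}+\cdots+c_{e_\ell}$.
\end{proof}

\begin{theorem}\label{th:arcs}
If $D$ represents $(N,\nu)$, then the nucleolus $\eta$ is the unique allocation that lexicographically maximizes $\Phi$.
\end{theorem}
\begin{proof}
A maximizer exists, because $\Phi$ is continuous and the allocations form a non-empty compact set. So it suffices to take an allocation $x\neq\eta$ and show that the allocation $z:=(x+\eta)/2$ satisfies $\Phi(z)\succ\Phi(x)$.

Call a coalition $S$ \emph{moving} if $\theta_S(x)\neq\theta_S(\eta)$. Some singleton is moving. Let $S^\star$ be a moving coalition of smallest excess at $x$, and put $\tau:=\theta_{S^\star}(x)$.

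Every moving $S$ also has $\theta_S(\eta)\geq\tau$. Suppose instead that $\tau':=\theta_S(\eta)<\tau$. Then $\theta_S(\eta)\leq\tau'<\theta_S(x)$, and no coalition $T$ with $\theta_T(x)\leq\tau'$ is moving. Lemma~\ref{lem:compare} with threshold $\tau'$ gives $\Theta(x)\succ\Theta(\eta)$, contrary to the definition of $\eta$.

Thus, for a moving $S$, the excess $\theta_S(z)$ is the mean of two distinct numbers that are at least $\tau$, and so it is larger than $\tau$. In other words, for every coalition $T$,
\begin{equation}\label{eq:low}
\theta_T(z)\leq\tau\quad\Longrightarrow\quad\theta_T(x)=\theta_T(z)=\theta_T(\eta)\,.
\end{equation}

We now check the two assumptions of Lemma~\ref{lem:compare} for the arc excesses at $x$ and at $z$. First, if $\varphi_e(z)\leq\tau$, then applying~\eqref{eq:low} to a coalition that attains $\varphi_e(z)$ gives $\varphi_e(x)\leq\varphi_e(z)$. Second, every arc $e$ of $P_{S^\star}$ has $\varphi_e(x)\leq\tau$. If all of these arcs also had $\varphi_e(z)\leq\tau$, then Lemma~\ref{lem:splice} and~\eqref{eq:low} would give $\theta_{S^\star}(x)=\theta_{S^\star}(\eta)$, although $S^\star$ is moving. Hence $\varphi_e(x)\leq\tau<\varphi_e(z)$ for some arc $e$, and Lemma~\ref{lem:compare} gives $\Phi(z)\succ\Phi(x)$.
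\end{proof}

\section{Arc Excesses for Weighted Voting Games}\label{sec:voting}

For a weighted voting game we use the knapsack digraph. Its nodes are a sink $t$ and the pairs $(i,U)$ with $i\in\{0,\ldots,n\}$ and $U\in\{0,\ldots,W\}$. The source is $s:=(0,0)$. The arcs are
\begin{align*}
(i-1,U)&\to(i,U) &&\text{of length } 0 &&\text{(skip player $i$)},\\
(i-1,U)&\to(i,\min\{U+w_i,W\}) &&\text{of length } x_i &&\text{(take player $i$)},\\
(n,U)&\to t &&\text{of length } 0 &&\text{if } U<W,\\
(n,W)&\to t &&\text{of length } {-1}.
\end{align*}
We delete the nodes that cannot be reached from $s$ and call the resulting digraph $D=(V,E)$.

An $s$--$t$ path skips or takes each player in turn, so these paths are in bijection with the coalitions. The path of $S$ passes through $(n,\min\{w(S),W\})$ and therefore has length $x(S)-\nu(S)$. Every node other than $t$ has an outgoing arc, so every node and arc lies on an $s$--$t$ path. Hence $D$ represents the game, and it has
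\[
m:=|E|\leq(2n+1)(W+1)
\]
arcs.

\section{Algorithm}\label{sec:algorithm}

Let $\sigma_k(x)$ be the sum of the first $k$ entries of $\Phi(x)$. Taking partial sums preserves the lexicographic order. By Theorem~\ref{th:arcs}, the nucleolus is thus the unique allocation that lexicographically maximizes $\sigma:=(\sigma_1,\ldots,\sigma_m)$.

\subsection{Describing $\sigma$ by Linear Inequalities}

Let $Q$ be the polyhedron in the variables $x_i$, $\alpha_v$, $\beta_v$, $r_k$, $d_{k,e}$ defined by
\begin{align*}
&x(N)=\nu(N),\qquad x\geq0,\qquad d\geq 0,\qquad \alpha_s=\beta_t=0,\\
&\alpha_v\leq\alpha_u+c_e(x),\qquad \beta_u\leq c_e(x)+\beta_v &&\text{for } e=(u,v)\in E,\\
&r_k-d_{k,e}\leq\alpha_u+c_e(x)+\beta_v &&\text{for } e=(u,v)\in E,\ k=1,\ldots,m.
\end{align*}
Let $g:=(g_1,\ldots,g_m)$ consist of the linear functions $g_k:=k\,r_k-\sum_{e\in E}d_{k,e}$.

\begin{lemma}\label{lem:lp}
Every point $(x,\alpha,\beta,r,d)$ of $Q$ satisfies $g\leq\sigma(x)$ componentwise. Every allocation $x$ extends to a point of $Q$ with $g=\sigma(x)$.
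\end{lemma}
\begin{proof}
Fix an allocation $x$, and let $\dist$ denote distance in $D$ for the lengths $c_e(x)$. Then $\varphi_e(x)=\dist(s,u)+c_e(x)+\dist(v,t)$ for $e=(u,v)$. Let $E_k$ be a set of $k$ arcs with the smallest excesses at $x$.

At a point of $Q$ that extends $x$, summing the constraints along shortest paths gives $\alpha_u\leq\dist(s,u)$ and $\beta_v\leq\dist(v,t)$. Hence $r_k-d_{k,e}\leq\varphi_e(x)$, and since $d\geq0$,
\[
g_k\leq\sum_{e\in E_k}(r_k-d_{k,e})\leq\sum_{e\in E_k}\varphi_e(x)=\sigma_k(x)\,.
\]
Conversely, set $\alpha_u:=\dist(s,u)$ and $\beta_v:=\dist(v,t)$, let $r_k$ be the $k$-th entry of $\Phi(x)$, and set $d_{k,e}:=\max\{0,r_k-\varphi_e(x)\}$. This is a point of $Q$ at which both inequalities above are tight for every $k$.
\end{proof}

\subsection{Solving the Linear Programs}

We use two standard facts~\cite[Chapters~8 and 13--15]{Schrijver}. An explicitly given rational linear program can be solved exactly in time polynomial in its encoding length; in particular, a finite optimal value has polynomial encoding length. Also, a non-empty face of a face of a polyhedron is a face of that polyhedron, and is obtained by turning some of its defining inequalities into equations.

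\begin{proof}[Proof of Theorem~\ref{th:main}]
Construct $D$ and $Q$. For $k=1,\ldots,m$ in turn, solve the linear program
\begin{equation}\label{eq:lp}\tag{$L_k$}
\gamma_k:=\max\{g_k(y)\,:\,y\in Q,\ g_j(y)=\gamma_j\text{ for all } j<k\}\,.
\end{equation}
Output the $x$-part of an optimal solution $y$ of the last program.

By Lemma~\ref{lem:lp}, $Q$ is non-empty and $g_k\leq\sigma_k(x)\leq k$ on $Q$. So every program has an optimal solution, and $y$ lexicographically maximizes $g$ over $Q$. The same lemma gives $\sigma(x)\geq g(y)$ componentwise and $g(y)\succeq\sigma(\eta)$. Therefore $\sigma(x)\succeq\sigma(\eta)$, and $x=\eta$ by Theorem~\ref{th:arcs}.

The system defining $Q$ has $O(m^2)$ variables and constraints, and all its data lie in $\{-1,0,1\}$. By induction on $k$, the feasible region of~\eqref{eq:lp} is a face of $Q$. Thus $\gamma_k$ is the maximum of $g_k$ over this same system with some inequalities turned into equations. Its encoding length is therefore bounded by a polynomial in $m$ that does not depend on $k$. So each of the $m$ programs has encoding length polynomial in $m$ and is solved in time polynomial in $m$. Since $m\leq(2n+1)(W+1)$, the theorem follows.
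\end{proof}

\section{Generalizations of the Result}

The extensions given in~\cite{Pashkovich} follow from the same proof. In the intersection of $h$ weighted voting games with thresholds $W_1,\ldots,W_h$, a coalition has value $1$ if it reaches all $h$ thresholds, and value $0$ otherwise. Nodes $(i,U_1,\ldots,U_h)$ with one counter per game give a representing digraph with at most $(2n+1)\prod_{j=1}^h(W_j+1)$ arcs. The running time is then pseudo-polynomial for constant $h$, and polynomial if $h=O(\log n)$ and the thresholds are bounded by a constant.

The proof of Theorem~\ref{th:arcs} uses only that the allocations form a non-empty compact convex set. Hence the algorithm also computes the nucleolus defined with the additional constraints $x_i\geq\nu(\{i\})$, whenever these can be satisfied: it suffices to add them to $Q$.

\end{document}
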